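\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\ab}{{\mathrm{ab}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Nonabelian Toda field equations]{Quasideterminants, exceptional root systems, and nonabelian Toda field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We determine the finite and affine root systems whose Toda field equations have an integrable version for functions with values in an arbitrary associative algebra with involution. For types $A$--$D$ and for the seven classical affine series we solve the initial value problem by quasideterminants. For the twelve exceptional types we prove that no version has a Lax pair of Toda form, and for the five finite ones that no version is Darboux integrable.

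\section*{Introduction}

Let $k$ be a field of characteristic zero, and $\Sigma$ a connected Dynkin diagram of finite or affine type, in the notation of \cite{Ka}. Regard its simple roots $\alpha_i$ (modulo the imaginary root, in the affine case) as vectors in a finite dimensional space $\h$ with a nondegenerate symmetric form. The Toda field equations of type $\Sigma$, for a function $x(u,v)$ with values in $\h$, are
\begin{equation}
x_{uv}=-\sum_i c_i\,\alpha_i\exp(\alpha_i,x),\qquad c_i\in k^\times. \tag{1}
\end{equation}
The roots need not span $\h$, so any number of additional free fields is allowed.

In type $A$ these equations have a well known version
\begin{equation}
\frac{\partial}{\partial u}\left(\frac{\partial\phi_j}{\partial v}\phi_j^{-1}\right)
=\phi_{j+1}\phi_j^{-1}-\phi_j\phi_{j-1}^{-1}, \tag{2}
\end{equation}
which makes sense over any associative algebra $A$. Etingof, Gelfand and Retakh \cite[Theorem 2.3]{EGR1} solved the initial value problem for the finite chain (2) by Wronskian quasideterminants. Using an involutive antiautomorphism $*$ of $A$, they also treated types $B$ and $C$. They left open the types $D$--$G$ and the affine types. Here we extend their theorem to all classical types, and show that this range is the largest possible.

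Call $\Sigma$ \emph{exceptional} if it is one of
\[
G_2,\ F_4,\ E_6,\ E_7,\ E_8,\quad G_2^{(1)},\ F_4^{(1)},\ E_6^{(1)},\ E_7^{(1)},\ E_8^{(1)},\ E_6^{(2)},\ D_4^{(3)},
\]
and \emph{classical} otherwise. By a \emph{nonabelian version} of (1) we mean any system $X_{uv}=F(X,X_u,X_v)$ in finitely many noncommuting unknowns which turns into (1) when the algebra is commutative and $*$ is trivial. No Lie-theoretic form of $F$ is assumed. We use two notions of integrability, defined in Section 2. One is the existence of a Lax pair extending the usual pair of (1). The other is Darboux integrability, i.e.\ the existence of complete sets of characteristic integrals. In \cite{EGR1} such integrals appear as the coefficients of the differential operator which is being factorized.

\begin{main}
The following conditions are equivalent:

(a) $\Sigma$ is classical;

(b) for some $\h$ and $c_i$, system (1) has a nonabelian version with a Lax pair.

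\noindent If $\Sigma$ is finite, they are also equivalent to

(c) for some $\h$ and $c_i$, system (1) has a Darboux integrable nonabelian version.

\noindent For classical $\Sigma$ the version can be chosen so that its initial value problem, over any $*$-algebra and with any initial data, is solved by the quasideterminant formula \eqref{sol}.
\end{main}

This is the union of Theorems \ref{classical}, \ref{nolax} and \ref{nodarboux}. Our negative results do not cover other possible notions of integrability, such as Lax pairs of a different form or the existence of higher symmetries alone.

The positive part uses known methods. Integration by Gauss decomposition goes back to Leznov and Saveliev \cite{LS}; see \cite{Kr} for loop groups and \cite{Ta} for infinite matrices. Reductions by reflections go back to \cite{Mi}. For complex matrices, the block systems attached to classical groups were described in \cite{RS}, \cite{RSZ}, and those attached to their loop groups in \cite{NR1}. Our systems are their counterparts over a general $*$-algebra. Soliton solutions of periodic nonabelian chains were found in \cite{EGR2}, \cite{LN}, \cite{NR2}.

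The main new result is the negative part. Its idea is that the triple commutator of selfadjoint elements is selfadjoint, so a triple commutator of noncommutative flows leaves a trace on the commutative system. We deduce that the Lie algebra must contain the cube of a principal nilpotent element, which is impossible in the exceptional cases.

\section{Block chains and quasideterminants}

Let $A$ be an associative $k$-algebra with unit, and fix integers $d_j\ge0$, $j\in\mathbb Z$. Let $\mathcal M$ be the algebra of block matrices $(M_{ij})_{i,j\in\mathbb Z}$ over $A$, with blocks of size $d_i\times d_j$ and finitely many nonzero block diagonals. It is graded: the block $(i,j)$ has degree $j-i$. Fix $e,f\in\mathcal M$ of degrees $1,-1$, with entries in $k$. Consider the equation
\begin{equation}\label{chain}
\partial_u(\phi_v\phi^{-1})=[e,\phi f\phi^{-1}]
\end{equation}
for an invertible block diagonal $\phi=\operatorname{diag}(\phi_j)\in\mathcal M[[u,v]]$, with initial conditions
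\begin{equation}\label{init}
\phi(u,0)=\psi(u),\qquad \phi(0,v)=\eta(v),\qquad \psi(0)=\eta(0)=a.
\end{equation}
Here $\psi,\eta$ are any invertible block diagonal series with the same constant term.

Set $\hat e=\eta^{-1}e\eta$, $\hat f=\psi f\psi^{-1}$, and
\begin{align*}
P(v)&=\eta(v)\sum_{p\ge0}\int_0^v\!\int_0^{t_1}\!\!\cdots\!\int_0^{t_{p-1}}\hat e(t_1)\cdots\hat e(t_p)\,dt_p\cdots dt_1,\\
Q(u)&=\sum_{p\ge0}\int_0^u\!\int_0^{t_1}\!\!\cdots\!\int_0^{t_{p-1}}\hat f(t_p)\cdots\hat f(t_1)\,dt_p\cdots dt_1\ \psi(u),\\
M(u,v)&=P(v)\,a^{-1}Q(u).
\end{align*}
The integral with $p=0$ is $1$. Let $M_{\le j}$, $M_{<j}$, $M_{[i,j]}$ be the submatrices of $M$ with both block indices in the indicated range. They are invertible, since $M(0,0)=a$. Following \cite{GR}, define the quasideterminant
\[
|M_{\le j}|_{jj}=M_{jj}-(M_{jl})_{l<j}\,(M_{<j})^{-1}(M_{lj})_{l<j},
\]
and likewise for $M_{[i,j]}$.

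\begin{theorem}\label{solve}
(i) Problem \eqref{chain}, \eqref{init} has a unique solution. It is
\begin{equation}\label{sol}
\phi_j=|M_{\le j}|_{jj}.
\end{equation}

(ii) For all $N\ge0$ one has $\phi_j\equiv|M_{[j-N,j]}|_{jj}$ modulo $(uv)^{N+1}$.
\end{theorem}

\begin{proof}
(i) Equation \eqref{chain} expresses $\phi_{uv}$ through $\phi,\phi_u,\phi_v$. So the Taylor coefficients of a solution are determined by \eqref{init}.

Solving degree by degree in $u,v$, write $M=N_-\phi N_+$, where $\phi$ is block diagonal and $N_-$, $N_+$ are lower and upper unitriangular with constant term $1$. This factorization restricts to $M_{\le j}$. Hence the $(j,j)$ block of $(M_{\le j})^{-1}$ is $\phi_j^{-1}$, which gives \eqref{sol}. The matrices $M(0,v)=P$ and $M(u,0)=Q$ are triangular with diagonals $\eta$ and $\psi$, so \eqref{init} holds.

We have $M_vM^{-1}=\eta'\eta^{-1}+e$ and $M^{-1}M_u=\psi^{-1}\psi'+f$. So the part of positive degree of $N_-^{-1}M_vM^{-1}N_-$ is $e$, and the part of negative degree of $N_+M^{-1}M_uN_+^{-1}$ is $f$. With
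\[
b=\phi_v\phi^{-1},\qquad c=\phi f\phi^{-1},
\]
this says that $(\phi N_+)_v=(b+e)\phi N_+$ and $(N_-)_u=N_-c$. Therefore $\Psi=N_-^{-1}P=\phi N_+Q^{-1}a$ satisfies $\Psi_v=(b+e)\Psi$ and $\Psi_u=-c\Psi$. It follows that
\begin{equation}\label{zc}
[\partial_v-b-e,\ \partial_u+c]=0.
\end{equation}
Since $c_v=[b,c]$, this is equivalent to \eqref{chain}.

(ii) Expand $(M_{<j})^{-1}$ in a geometric series around its block diagonal part. Then $\phi_j-M_{jj}$ becomes the sum of the products
\[
(-1)^pM_{ji_1}M_{i_1i_1}^{-1}M_{i_1i_2}\cdots M_{i_pi_p}^{-1}M_{i_pj},\qquad p\ge1,\quad i_l<j,\quad i_l\ne i_{l+1}.
\]
For $i<l$ the block $M_{il}$ is divisible by $v^{l-i}$, and $M_{li}$ by $u^{l-i}$. So a product containing an index smaller than $j-N$ is divisible by $(uv)^{N+1}$. The other products add up to $|M_{[j-N,j]}|_{jj}-M_{jj}$.
\end{proof}

{\bf Remark.} For the finite chain (2), row $i+1$ of $M$ is obtained from row $i$ by applying $\partial_v-\eta_i'\eta_i^{-1}$. So $M$ is the Wronski matrix of its first row, up to a lower unitriangular factor on the left. Thus \eqref{sol} becomes the formula of \cite{EGR1}.

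\section{Nonabelian versions and their integrability}

We work with equations over free associative algebras, in the spirit of \cite{OS}. Let $X_1,\dots,X_m$ be unknowns with $X_a^*=\varepsilon_aX_a$, $\varepsilon_a=\pm1$. The selfadjoint unknowns correspond to linear coordinates on $\h$, and the number of skew ones is arbitrary. An unknown subject to no condition is covered by splitting it into selfadjoint and skew parts. So systems written without an involution are included.

The jet variables are $X_a$, $\partial_u^iX_a$, $\partial_v^iX_a$, $i\ge1$. Fix a base point, i.e.\ values in $k$ of these variables, equal to zero for all skew variables. Since a shift of $x$ only rescales the $c_i$, we take $X=0$ at the base point. Let $\cO$ be the $*$-algebra of noncommutative formal power series at this point, each depending on finitely many jet variables. Let $\cO^u$ be the subalgebra of series in $X$ and its $u$-derivatives, and define $\cO^v$ similarly. The \emph{commutative limit} $p^\ab$ of $p\in\cO$ is obtained by setting the skew variables to zero and letting the others commute.

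A \emph{nonabelian version} of (1) is a system
\begin{equation}\label{version}
\partial_u\partial_vX_a=F_a(X,X_u,X_v),\qquad F_a\in\cO,\quad F_a^*=\varepsilon_aF_a,
\end{equation}
whose commutative limit is (1). It defines commuting total derivatives $D_u,D_v$ on $\cO$.

System \eqref{version} is \emph{Darboux integrable} if for some $N\ge1$ there exist $K_a\in\cO^v$ and $K'_a\in\cO^u$, $1\le a\le m$, of order $N$, such that
\[
D_uK_a=0,\qquad D_vK_a'=0,
\]
and the coefficients of $\partial_v^NX_b$ in the linear parts of the $K_a$ form an invertible matrix, as do those of $\partial_u^NX_b$ in the $K_a'$. This is the usual condition of essential independence (see e.g.\ \cite[Section 2]{Sm}), imposed at the base point. Differentiating the integrals, one can increase $N$ at will.

A \emph{Lax pair} for \eqref{version} consists of square matrices $U$ over $\cO^u[\lambda^{-1}]$ and $V$ over $\cO^v[\lambda]$, of any finite size, such that $[D_u-U,D_v-V]=0$ and
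\[
U^\ab=-\lambda^{-1}\sum_i\exp(\alpha_i,x)f_i,\qquad V^\ab=\rho(x_v)+\lambda\sum_ie_i.
\]
Here $\rho$ is a linear map from $\h$ to commuting matrices over $k$, and $e_i,f_i$ are nonzero matrices over $k$ with
\begin{equation}\label{rel}
\begin{gathered}
{}[\rho(h),e_i]=-(\alpha_i,h)e_i,\qquad[\rho(h),f_i]=(\alpha_i,h)f_i,\\
[e_i,f_j]=-\delta_{ij}c_i\rho(\alpha_i).
\end{gathered}
\end{equation}
In other words, the commutative limit is the usual Lax pair of (1), in any nontrivial finite dimensional representation.

Integrals are produced by the gauge fixing of Drinfeld and Sokolov \cite{DS} (see also \cite{Ni1}), which we now recall. Let $\fa=\bigoplus\fa_j$ be a graded Lie algebra of finite matrices. Let $e\in\fa_1$ belong to an $sl_2$-triple for which $\fa_j$ has weight $2j$, and let $\p=\bigoplus_{j\ge0}\p_{-j}$ be the span of the lowest weight vectors. We allow coefficients in an algebra with commuting derivations $D_u,D_v$. This algebra must be commutative unless $\fa$ is a full matrix algebra.

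\begin{lemma}\label{DS}
Let $b=\sum_j(\ad e)^jb_j\in\fa_0$, where $b_j\in\p_{-j}$.

(i) There are unique $\nu\in\exp\fa_{<0}$ and $I=\sum_jI_j$, $I_j\in\p_{-j}$, such that
\[
\nu(D_v-b-e)\nu^{-1}=D_v-e-I.
\]
They are differential polynomials in $b$. If $D_v^ib$ is given weight $i+1$, then $I_j$ has weight $j+1$, and $I_j-D_v^jb_j$ involves only the $D_v^ib$ with $i<j$.

(ii) If $c\in\fa_{-1}$ and $[D_v-b-e,D_u+c]=0$, then $D_uI=0$ and $D_u\nu=\nu c$.
\end{lemma}

\begin{proof}
(i) For $j\ge0$ we have $\fa_{-j}=\p_{-j}\oplus[e,\fa_{-j-1}]$, and $\ad e$ is injective on $\fa_{<0}$. Write $\nu=\exp\sum_{j\ge1}w_j$ with $w_j\in\fa_{-j}$. The equation reads $I_0+[e,w_1]=b$ and
\[
I_j+[e,w_{j+1}]=D_vw_j+\cdots\qquad(j\ge1),
\]
where the dots are nonlinear terms in $b,w_1,\dots,w_j$ and their derivatives. This determines $I_j$ and $w_{j+1}$ recursively, and both have weight $j+1$. The linear part of $I_j$ is $D_v^jb_j$. A nonlinear term of weight $j+1$ cannot contain $D_v^jb$.

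(ii) Write $\nu(D_u+c)\nu^{-1}=D_u+c'$, $c'\in\fa_{<0}$. Then $D_uI+D_vc'=[e+I,c']$. Suppose $c'\ne0$, and let $c'_{-j}$ be its nonzero component of highest degree. In degree $1-j$ we get $D_uI_{j-1}=[e,c'_{-j}]$. This contradicts the direct sum decomposition above. So $c'=0$, and both claims follow.
\end{proof}

Equation \eqref{chain} is equivalent to $\partial_v(\phi^{-1}\phi_u)=[\phi^{-1}e\phi,f]$. So it is unchanged if we interchange $u$ with $v$ and $e$ with $f$, and reverse all products. We call this the mirror symmetry. It gives a second form of Lemma \ref{DS}, which produces integrals killed by $D_v$.

\section{Classical root systems}

Let $A$ be a $*$-algebra. In this section $d_j\le2$ and $d_1=\dots=d_n=1$. Every nonempty block $e_{j,j+1}$ or $f_{j+1,j}$ has $1$ in its upper left corner and $0$ elsewhere. Put $\sigma_j=1$ if $d_j=1$, and $\sigma_j=\operatorname{diag}(1,-1)$ if $d_j=2$.

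If $d_{r-j}=d_j$ for all $j$, the reflection $j\mapsto r-j$ defines an involutive antiautomorphism of $\mathcal M$:
\[
(M^\dagger)_{ij}=\sigma_i\,(M_{r-j,r-i})^*\,\sigma_j,
\]
where $*$ on a block includes transposition. It fixes $e$ and $f$. For $\tilde\phi=(\phi^\dagger)^{-1}$ we have
\begin{equation}\label{sym}
\tilde\phi_v\tilde\phi^{-1}=-(\phi_v\phi^{-1})^\dagger,\qquad
[e,\tilde\phi f\tilde\phi^{-1}]=-[e,\phi f\phi^{-1}]^\dagger.
\end{equation}
So $\phi\mapsto\tilde\phi$ is a symmetry of \eqref{chain}. We close the chain $\phi_1,\dots,\phi_n$ on the right in one of four ways:
\begin{itemize}
\item[(O)] $d_j=0$ for $j>n$;
\item[(C)] $\phi=\tilde\phi$ for $r=2n+1$;
\item[(B)] $\phi=\tilde\phi$ for $r=2n+2$, with $d_{n+1}=1$;
\item[(D)] $\phi=\tilde\phi$ for $r=2n+2$, with $d_{n+1}=2$.
\end{itemize}
On the left we have the same four options: $d_j=0$ for $j\le0$; $r=1$; $r=0$ with $d_0=1$; $r=0$ with $d_0=2$. A choice of both ends determines all the $d_j$. Instead of choosing ends, we may take all $d_j=1$ and impose $\phi_{j+n}=\phi_j$. In every case \eqref{chain} becomes a system in finitely many unknowns. We assign types to these systems as follows:
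\[
\begin{array}{cccc|ccccccc}
\mathrm{OO}&\mathrm{OB}&\mathrm{OC}&\mathrm{OD}&\text{periodic}&\mathrm{DB}&\mathrm{CC}&\mathrm{DD}&\mathrm{CB}&\mathrm{DC}&\mathrm{BB}\\[2pt]
A_{n-1}&B_n&C_n&D_{n+1}&A^{(1)}_{n-1}&B^{(1)}_{n+1}&C^{(1)}_n&D^{(1)}_{n+2}&A^{(2)}_{2n}&A^{(2)}_{2n+1}&D^{(2)}_{n+1}
\end{array}
\]
Every classical $\Sigma$ occurs in this table. The first three systems are those of \cite{EGR1}.

\begin{theorem}\label{classical}
Let $\Sigma$ be classical, and consider the system of type $\Sigma$ just defined.

(i) For any initial data $\psi,\eta$ satisfying its reflection or periodicity conditions, it has a unique solution, given by \eqref{sol}.

(ii) It is a nonabelian version of (1), and it has a Lax pair.

(iii) If $\Sigma$ is finite, it is Darboux integrable.
\end{theorem}

\begin{proof}
(i) By the uniqueness in Theorem \ref{solve}, a symmetry of \eqref{chain} which fixes the initial data fixes the solution.

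(ii) Put $\phi=\exp X$. Then \eqref{chain} takes the form $X_{uv}=F(X,X_u,X_v)$. A reflection condition becomes $X^\dagger=-X$, and then $F^\dagger=-F$ by \eqref{sym}. The independent unknowns are the arbitrary elements $X_1,\dots,X_n$, one skew element for each end (B), and one matrix
\[
\begin{pmatrix}p&\theta\\ \theta^*&q\end{pmatrix},\qquad p^*=-p,\quad q^*=-q,
\]
for each end (D). Splitting the $X_j$ and $\theta$ into selfadjoint and skew parts, we get a system \eqref{version}.

Pass to the commutative limit. The remaining unknowns are $x_1,\dots,x_n$, together with $x_{n+1}=\theta$ or $x_0=\theta$ for an end (D). Regard them as coordinates in an orthonormal basis $\epsilon_j$ of $\h$. Each link between consecutive sites $j,j+1$ of $1,\dots,n$ (of $\mathbb Z/n$, in the periodic case) contributes to (1) the root $\epsilon_{j+1}-\epsilon_j$.

A right end (C) adds $\exp(-2x_n)$ to the equation for $x_n$, which gives the root $-2\epsilon_n$. A right end (B) adds $\exp(-x_n)$, which gives $-\epsilon_n$. A right end (D) adds $\cosh(x_{n+1})\exp(-x_n)$, and brings the equation
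\[
(x_{n+1})_{uv}=-\sinh(x_{n+1})\exp(-x_n).
\]
This gives the two roots $-\epsilon_n\pm\epsilon_{n+1}$, with $c_i=1/2$. In the same way the left ends give $2\epsilon_1$, $\epsilon_1$, and $\epsilon_1\pm\epsilon_0$. These are the simple roots of the types in the table.

By \eqref{zc}, the matrices $U=-\lambda^{-1}c$ and $V=b+\lambda e$ satisfy the zero curvature equation. In the affine case they are periodic, since two reflections generate a translation. We make them finite by letting them act on periodic vectors. Let $\rho(x)=X^\ab$. Under $\ad\rho(\h)$ the matrix $f$ splits into nonzero components $f_i$ of weights $\alpha_i$, and $e$ into nonzero components $e_i$ of weights $-\alpha_i$. Comparing \eqref{chain} with (1), we get $[e,f_j]=-c_j\rho(\alpha_j)$. Its weight components give the last relation in \eqref{rel}.

(iii) Let $\fa$ be the algebra of all block matrices over $k$. Each of $e,f$ has one Jordan block running through the whole chain and, in type $D$, one more block of size $1$ at the middle site. So each belongs to an $sl_2$-triple defining the grading, and Lemma \ref{DS} applies. For large $N$ the matrix
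\[
K=\sum_j(\ad e)^jD_v^{N-1-j}I_j
\]
is killed by $D_u$ and equals $D_v^{N-1}b$ up to terms of lower order. So its linear part is $\partial_v^NX$ plus lower derivatives. The selfadjoint and skew parts of its entries, taken at the positions of the independent unknowns, are the required $K_a$. The mirror symmetry gives the $K'_a$.
\end{proof}

{\bf Example.} In type $D_{n+1}$ the unknowns are $\phi_1,\dots,\phi_n$ and a $2\times2$ matrix $\omega$ with $\omega^*\sigma\omega=\sigma$, where $\sigma=\operatorname{diag}(1,-1)$. The first $n-1$ equations are those of type $A$. With $E=\operatorname{diag}(1,0)$, the last two are
\begin{align*}
\partial_u(\partial_v\phi_n\,\phi_n^{-1})&=\omega_{11}\phi_n^{-1}-\phi_n\phi_{n-1}^{-1},\\
\partial_u(\omega_v\omega^{-1})&=E(\phi_n^*)^{-1}\omega^{-1}-\omega E\phi_n^{-1}.
\end{align*}
The matrix $M$ in \eqref{sol} has size $2n+2$.

In type $A_2^{(2)}$ we get a nonabelian Tzitz\'eica equation, with $\omega^*=\omega^{-1}$:
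\[
\partial_u(\phi_v\phi^{-1})=\omega\phi^{-1}-\phi\phi^*,\qquad
\partial_u(\omega_v\omega^{-1})=(\phi^*)^{-1}\omega^{-1}-\omega\phi^{-1}.
\]

\section{Exceptional root systems: Lax pairs}

The definitions of Section 2 are stable under extension of scalars, so from now on $k$ is algebraically closed. Both negative results rest on the following fact.

\begin{lemma}\label{cube}
Let $\g=\s\oplus\mathfrak z$ be a Lie subalgebra of a finite dimensional associative algebra, where $\s$ is an exceptional simple Lie algebra and $\mathfrak z$ is the center of $\g$. If $y\in\s$ is a principal nilpotent element, then $y^3\notin\g$.
\end{lemma}

\begin{proof}
Use an $sl_2$-triple containing $y$ to grade the associative algebra so that $y$ has degree $1$. Then $y^3$ has degree $3$ and commutes with $y$. By Kostant's theorem \cite{Ko}, the degrees occurring in the centralizer of $y$ in $\s$ are the exponents of $\s$. For $G_2,F_4,E_6,E_7,E_8$ the smallest exponent after $1$ is $5,5,4,5,7$, respectively. So $y^3\in\g$ would imply $y^3=0$, and hence $(\ad y)^5=0$. But $(\ad y)^{2l}\ne0$ on $\s$ for every exponent $l$.
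\end{proof}

We will adjoin to our algebras free selfadjoint parameters $t,t_1,t_2,\dots$. They commute neither with each other nor with the jet variables. All derivations are continuous and kill the parameters. A derivation is \emph{real} if it commutes with $*$. A real derivation without parameters has a commutative limit.

If a series is homogeneous of degree $1$ in $t$ and contains no other parameter, its value at the base point is $\kappa t$ with $\kappa\in k$. One finds $\kappa$ by setting $t=1$ and passing to the commutative limit.

\begin{theorem}\label{nolax}
If $\Sigma$ is exceptional, no nonabelian version of (1) has a Lax pair.
\end{theorem}

\begin{proof}
Suppose $U,V$ is a Lax pair of size $d$. If $\Sigma$ is finite, let $S=\Sigma$. Otherwise let $S$ be a finite exceptional diagram obtained by deleting one vertex $0$. (It is $F_4$ for $E_6^{(2)}$, and $G_2$ for $D_4^{(3)}$.) For finite matrices, \eqref{rel} implies the Serre relations. So the $e_i,f_i$ with $i\in S$ generate a simple Lie algebra $\s\subset\Mat_d(k)$ of type $S$.

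Choose $h\in\h$ such that $(\alpha_i,h)\ne0$ for all $i\in S$ and, in the affine case, $(\alpha_0,h)=0$. This is possible because $\alpha_0$ is not proportional to any other simple root. Then
\[
y=\sum_i(\alpha_i,h)f_i
\]
is a principal nilpotent element of $\s$. We will show that $y^3\in\s$.

\emph{Step 1.} Take $N\ge2$ larger than the order of $U$. Let $\cO'\subset\cO$ consist of the series involving no $u$-derivatives of order greater than $N$. It is stable under $D_v$. Let $s$ be a central formal variable, and put $\mathbf U=\exp(sD_v)U$, $\mathbf V=\exp(sD_v)V$.

Consider operators $\xi-\Gamma$, where $\xi$ is a real derivation of $\cO'$ and $\Gamma$ is a matrix over $\cO'[\lambda^{-1}][[s]]$, both possibly with parameters. Those which commute with $\partial_s-\mathbf V$ form a Lie algebra $\mathfrak L$. The commutation condition is
\begin{equation}\label{gauge}
\partial_s\Gamma=[\mathbf V,\Gamma]+\xi\mathbf V.
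\end{equation}
Let $\bar D_u$ kill $\partial_u^NX$ and agree with $D_u$ on the other jet variables of $\cO'$. Let $\delta_i(t)$ send $\partial_u^iX$ to $h\otimes t$ (so its skew components go to zero) and kill the other jet variables. The zero curvature equation gives $\bar D_u-\mathbf U\in\mathfrak L$. Also $\delta_N(t)\in\mathfrak L$, because $\mathbf V$ contains no $u$-derivatives. Put
\begin{gather*}
\Theta(t)=\bigl(\ad(\bar D_u-\mathbf U)\bigr)^{N+1}\delta_N(t),\\
\xi-\Gamma=[\Theta(t_1),[\Theta(t_2),\Theta(t_3)]]\in\mathfrak L.
\end{gather*}

\emph{Step 2.} We compute $\Gamma$ at $s=0$ and at the base point. At $s=0$ all the operators just defined restrict to column vectors over $\cO'\cap\cO^u$. On this subalgebra $[\bar D_u,\delta_i(t)]=-\delta_{i-1}(t)$, where $\delta_{-1}=0$. So the restriction of $\Theta(t)$ has no derivation part, and is multiplication by a matrix linear in $t$.

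For $t=1$, the commutative limit of this matrix is $\pm\delta_0(1)U^\ab$, since $U^\ab$ depends only on $x$. Hence its value at the base point is $\pm\lambda^{-1}y\otimes t$. Therefore the value of $\Gamma|_{s=0}$ at the base point is
\[
\pm\lambda^{-3}y^3\otimes[t_1,[t_2,t_3]].
\]

\emph{Step 3.} Let $\pi$ be the linear functional which evaluates a series at the base point and then adds the coefficients of $t_1t_2t_3$ and $t_3t_2t_1$. It vanishes on skew elements. Put $\gamma=\pi(\Gamma)\in\Mat_d(k)[\lambda^{-1}][[s]]$. By Step 2, $\gamma(0)=\pm2\lambda^{-3}y^3$.

We have $\pi(\xi\mathbf V)=\sum_z\mathbf V_z\,\pi(\xi z)$, where $\mathbf V_z$ is the coefficient of the jet variable $z$ in the linear part of $\mathbf V$. If $z$ is skew, so is $\xi z$, and $\pi(\xi z)=0$. If $z$ is selfadjoint, $\mathbf V_z$ can be read off from $V^\ab$, and lies in $\rho(\h)[[s]]$. So, with $e=\sum_ie_i$, equation \eqref{gauge} gives
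\begin{equation}\label{ode}
\partial_s\gamma=[w_1+\lambda e,\gamma]+w_2,\qquad w_1,w_2\in\rho(\h)[[s]].
\end{equation}

Let $\tilde\g\subset\Mat_d(k)[\lambda^{\pm1}]$ be the Lie algebra generated by $\rho(\h)$ and all $\lambda e_i$, $\lambda^{-1}f_i$. It is graded by powers of $\lambda$. By \eqref{rel}, its component of degree $1$ is spanned by the $\lambda e_i$. Modulo $\tilde\g$, equation \eqref{ode} is homogeneous. Hence $\partial_s^4\gamma(0)$ is congruent to $\pm2\lambda(\ad e)^4y^3$ plus lower powers of $\lambda$. But $\gamma$ contains no positive powers of $\lambda$. So
\begin{equation}\label{four}
(\ad e)^4y^3\in\sum_ik\,e_i.
\end{equation}

\emph{Step 4.} Grade $\Mat_d(k)$ by the element of the Cartan subalgebra of $\s$ for which all $e_i$, $i\in S$, have degree $1$. Then $y^3$ has degree $-3$, and $e_0$, if present, has negative degree. Put $e_S=\sum_{i\in S}e_i$. The component of degree $1$ of \eqref{four} gives $(\ad e_S)^4y^3\in\s$.

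By the representation theory of $sl_2$, the operator $(\ad e_S)^6$ is injective on the component of degree $-3$ of $\Mat_d(k)/\s$. Hence $y^3\in\s$, contrary to Lemma \ref{cube}.
\end{proof}

\section{Exceptional root systems: characteristic integrals}

Now no matrices are given in advance, and the associative algebra has to be extracted from the equation. In the commutative theory a Darboux integrable system determines a Lie algebra, called its Vessiot algebra, by means of two commuting families of vector fields \cite{AFV}. The next proposition is a noncommutative substitute for this construction. It is suggested by the fact that the tangent algebra of a formal group in noncommuting variables is associative (cf.\ \cite{Fr}), although no group is available here.

Consider noncommutative power series in finitely many variables $z_c$, each selfadjoint or skew. Let $T=T^+\oplus T^-$ be the space with basis $\tau_c$, split accordingly, and put $z=\sum\tau_c\otimes z_c$. For a derivation $\delta$, let $\val\delta\in T\otimes k\langle t,t_1,\dots\rangle$ be the value of $\delta z$ at $z=0$.

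Let $\g\subset T^+$ be a subspace. Suppose we are given real derivations $\xi_y(t)$, $\zeta_y(t)$, linear in $y\in\g$ and homogeneous of degree $1$ in $t$, such that
\begin{equation}\label{two}
\val\xi_y(t)=\val\zeta_y(t)=y\otimes t,\qquad[\xi_y(t_1),\zeta_{y'}(t_2)]=0.
\end{equation}
The difference $\chi_y(t)=\xi_y(t)-\zeta_y(t)$ has value zero. So there are operators $L_y,R_y$ on $T$ with
\begin{equation}\label{LR}
\chi_y(t)z=L_y(tz)-R_y(zt)+(\text{terms of degree}\ge2\text{ in }z).
\end{equation}

\begin{proposition}\label{assoc}
Let $\cB$ be the smallest subspace of $T$ containing $\g$ and stable under all $L_y,R_y$. Then $\cB$ has an associative product for which $L_y$, $R_y$ are the left and right multiplications by $y$. Moreover:

(i) $\val[\xi_{y'}(t_1),\xi_y(t_2)]=yy'\otimes t_2t_1-y'y\otimes t_1t_2$;

(ii) $y^3$ is the coefficient of $t_3t_2t_1$ in $\val[[\xi_y(t_1),\xi_y(t_2)],\xi_y(t_3)]$, and also in the same expression with $\zeta$ in place of $\xi$;

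(iii) $y^3\in T^+$.
\end{proposition}

\begin{proof}
Let $\delta$ be a Lie polynomial in the $\xi$'s. It commutes with the $\zeta$'s, so $[\delta,\xi_y(t)]=[\delta,\chi_y(t)]$. Since the image of $\chi_y(t)$ vanishes at $z=0$, we obtain
\begin{equation}\label{rule}
\val[\delta,\xi_y(t)]=L_y(t\val\delta)-R_y\bigl((\val\delta)\,t\bigr).
\end{equation}
For the $\zeta$'s the same formula holds with the opposite sign.

Write $\xi_i=\xi_{y_i}(t_i)$. Applying \eqref{rule} to $[\xi_1,\xi_2]=-[\xi_2,\xi_1]$, we get
\begin{equation}\label{anti}
L_{y_1}y_2=R_{y_2}y_1.
\end{equation}
By \eqref{rule}, the space $\cB$ is spanned by the coefficients of the elements $\val\delta$, where $\delta=[\dots[\xi_3,\xi_4],\dots,\xi_p]$, $p\ge3$. Let $\beta$ be the coefficient of a word $w$ in such a $\val\delta$. Consider the Jacobi identity
\[
[[\delta,\xi_1],\xi_2]-[[\delta,\xi_2],\xi_1]=[\delta,[\xi_1,\xi_2]].
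\]
The coefficient of $t_1wt_2$ in the value of the left side is $(L_{y_1}R_{y_2}-R_{y_2}L_{y_1})\beta$. On the right side, $\ad\delta$ is a polynomial in $\ad\xi_3,\dots,\ad\xi_p$. So by \eqref{rule} the letters $t_1,t_2$ are adjacent in every word of its value. Since $w$ is nonempty, the $L$'s commute with the $R$'s on $\cB$.

Extend these operators to $k1\oplus\cB$ by $L_y1=R_y1=y$. By \eqref{anti} the two families still commute. It follows that $1$ is a cyclic vector for each family separately. Let $\Lambda$ be the unital algebra generated by the $L$'s. The map $\Lambda\to k1\oplus\cB$, $l\mapsto l1$, is surjective. It is injective, because $\Lambda$ commutes with the $R$'s and $1$ is cyclic for them. Transporting the product of $\Lambda$, we get the required product. Now (i) and (ii) follow from \eqref{rule}.

Let $\varepsilon$ act by $\pm1$ on $T^\pm$. Since $\chi_y(t)$ is real, \eqref{LR} gives $\varepsilon L_y\varepsilon=-R_y$. Hence $\varepsilon(y^3)=\varepsilon L_y^2y=R_y^2y=y^3$, which is (iii).
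\end{proof}

Next we describe the jets of solutions of the commutative system (1) for finite $\Sigma$. This description is essentially known \cite{LS}, \cite{Ni2}.

Let $\g=\s\oplus\mathfrak z=\n_-\oplus\h\oplus\n_+$ be the reductive Lie algebra of type $\Sigma$ with Cartan subalgebra $\h$ and generators $e_i\in\n_+$, $f_i\in\n_-$ satisfying \eqref{rel}. Let $G$ be a matrix group with this Lie algebra. Then (1) has the form \eqref{chain}, with $\phi=\exp x$, $e=\sum e_i$, $f=\sum f_i$.

Lemma \ref{DS} gives $\nu_-\in\exp\n_-$ and $I\in\p$, depending on the $v$-derivatives of $x$. Its mirror form gives $\nu_+\in\exp\n_+$ and $J\in\mathfrak q$, depending on the $u$-derivatives, where $\mathfrak q$ is the analogue of $\p$ for $f$. We have $D_uI=D_vJ=0$ and
\begin{align*}
D_v\nu_-&=(e+I)\nu_--\nu_-(x_v+e),& D_u\nu_-&=\nu_-\phi f\phi^{-1},\\
D_u\nu_+&=\nu_+(f+J)-(x_u+f)\nu_+,& D_v\nu_+&=\phi^{-1}e\phi\,\nu_+.
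\end{align*}
So $g=\nu_-\phi\,\nu_+$ satisfies
\begin{equation}\label{g}
D_vg=(e+I)g,\qquad D_ug=g(f+J).
\end{equation}
Let $g_0$ be its value at the base point.

The components of $D_v^iI_j$ have order $i+j+1$. Given $N$, we call those of order at most $N$ the \emph{$I$-coordinates}, and denote by $\cI$ the algebra of formal series in them at the base point. Define the $J$-coordinates and $\cJ$ similarly.

\begin{lemma}\label{coord}
For large $N$, the element $g\in G$ together with the $I$- and $J$-coordinates is a formal coordinate system on the space of commutative jets of order $N$. The functions of $x$ and its $v$-derivatives are the functions of $\nu_-\phi$ and the $I$-coordinates. The functions of $x$ and its $u$-derivatives are the functions of $\phi\,\nu_+$ and the $J$-coordinates.
\end{lemma}

\begin{proof}
The identity $\nu_-^{-1}(e+I)\nu_-=e+x_v+\nu_-^{-1}D_v\nu_-$ expresses $x_v$ and $D_v\nu_-$ through $\nu_-$ and $I$. So each $\partial_v^ix$, $i\ge1$, is a polynomial in $\log\nu_-$ and the derivatives of $I$. By homogeneity, for $i\le N$ it involves only $\nu_-$ and the $I$-coordinates.

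Thus the polynomial map from $(\partial_vx,\dots,\partial_v^Nx)$ to $\nu_-$ and the $I$-coordinates has a left inverse. Its source and target have the same dimension, because $\sum_j\dim\p_{-j}=\dim\h$ and $\sum_jj\dim\p_{-j}=\dim\n_-$. So it is an isomorphism. The same holds for the $u$-derivatives. It remains to use the Gauss decomposition in $G$.
\end{proof}

\begin{theorem}\label{nodarboux}
If $\Sigma$ is $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, no nonabelian version of (1) is Darboux integrable.
\end{theorem}

\begin{proof}
Suppose integrals $K_a,K_a'$ of order $N$ exist. Take $N$ so large that Lemma \ref{coord} holds for $N-1$, and $g,I,J$ have order less than $N$. After a linear change we may assume that the integrals vanish at the base point and that both matrices of leading coefficients equal $1$. Replacing $K_a$ by $(K_a+\varepsilon_aK_a^*)/2$, we get $K_a^*=\varepsilon_aK_a$, and likewise for $K'_a$.

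\emph{Step 1. Two commuting families.} Let $\cO_N$, $\cO_N^u$, $\cO_N^v$ denote the subalgebras of series of order at most $N$. By the formal inverse function theorem, the jet variables of order less than $N$, together with $K$ and $K'$, are free coordinates on $\cO_N$. Define real derivations of $\cO_N$ as follows. The derivations $\bar D_u,\bar D_v$ agree with $D_u,D_v$ on $\cO_{N-1}$, and kill $K$ and $K'$. For $\varepsilon_a=1$, the derivation $\partial_a(t)$ sends $K_a$ to $t$ and kills the other coordinates, and $\partial_a'(t)$ does the same for $K'_a$.

We claim that each of $\bar D_v,\partial_a(t_1)$ commutes with each of $\bar D_u,\partial_b'(t_2)$. Indeed, by the form of \eqref{version}, $D_u$ maps $\cO_{N-1}$ into the closed subalgebra generated by $\cO_{N-1}$ and $K'$. On this subalgebra $\partial_a(t_1)=0$, and $\bar D_v=D_v$ because $D_vK'=0$. The same holds with the two sides interchanged. Since $[D_u,D_v]=0$, all the commutators in question vanish on $\cO_{N-1}$. They clearly vanish on $K$ and $K'$.

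Note also that the first family preserves $\cO^v_N$, and the second preserves $\cO^u_N$.

\emph{Step 2. Their commutative limits.} By Lemma \ref{coord}, $K_a^\ab$ is a function of $g$ and the $I$-coordinates. It is killed by $D_u$ for all values of $J$. So by \eqref{g} it is invariant under infinitesimal right translations of $g$ by $f$ and by $\mathfrak q$. These generate $\g$, hence $K_a^\ab\in\cI$. It follows that $\cI$ is generated by the $K_a^\ab$ and the $I$-coordinates of order less than $N$.

Let $\ell(y)$ be the vector field $g\mapsto yg$. In the rest of this step, $\bar D_v$ and $\partial_a=\partial_a(1)$ stand for the commutative limits. They preserve $\cI$ and kill $\cJ$, and we have $\partial_ag=0$, $\bar D_vg=(e+I)g$. So every Lie polynomial in them has the form
\begin{equation}\label{form}
(\text{a derivation of }\cI)+\ell(Y),\qquad Y\in\g\otimes\cI.
\end{equation}

Let $\mathcal N$ be the $\cI$-module spanned by the Lie monomials containing at least one $\partial_a$. It is a Lie algebra stable under $\ad\bar D_v$. It contains the partial derivatives with respect to the $I$-coordinates of order $N$, since these are $\cI$-linear combinations of the $\partial_a$. Commuting repeatedly with $\bar D_v$, we obtain the partial derivatives with respect to all the $I$-coordinates, and then all of $\ell(\p)$.

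Thus $\{y\in\g:\ell(y)\in\mathcal N\}$ is a Lie subalgebra containing $\p$. It is stable under $\ad e$, because $[\bar D_v,\ell(y)]=\ell([y,e+I])$ and $I\in\p\otimes\cI$. Hence it is all of $\g$. In particular, for each $y\in\g$ some $k$-linear combination of the monomials spanning $\mathcal N$ has the same value at the base point as $\ell(y)$.

The mirror statements hold for the second family, with $\cJ$ and right translations.

\emph{Step 3. The associative algebra.} Let $z_c$ be the jet variables of order at most $N$, centered at the base point. Then $T^+$ is the tangent space to the commutative jets. Let $T_I,T_J\subset T^+$ be the subspaces of vectors which annihilate $\cI$ and $\cJ$, respectively. By Lemma \ref{coord}, the map $y\mapsto yg_0$ identifies $\g$ with $T_I\cap T_J$.

For $y$ in a basis of $\g$, take the combination of monomials found in Step 2. Read it as a derivation of $\cO_N$, and in each monomial replace exactly one $\partial_a(1)$ by $\partial_a(t)$. Call the result $\xi_y(t)$, and extend linearly in $y$. Since $\xi_y(t)$ is real, its value lies in $T^+\otimes t$. By the commutative limit, this value is $y\otimes t$. In the same way the second family gives $\zeta_y(t)$ with value $y\otimes t$. By Step 1, conditions \eqref{two} hold. So Proposition \ref{assoc} gives a finite dimensional associative algebra $\cB\supset\g$.

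The field $\xi_y(1)^\ab$ has the form \eqref{form}, where at the base point the first summand vanishes and $Y=y$. Hence the value of $[\xi_{y'}(1),\xi_y(1)]^\ab$ at the base point is the bracket $[y,y']$ of $\g$. By Proposition \ref{assoc}(i), $yy'-y'y=[y,y']$. So $\g$ is a Lie subalgebra of $\cB$.

The field $\chi_y(1)^\ab$ vanishes at the base point and preserves both $\cI$ and $\cJ$. So its linear part $L_y-R_y$ preserves $T_I$ and $T_J$. Therefore $\cB\cap T_I$ and $\cB\cap T_J$ are stable under $\ad\g$.

\emph{Step 4. Cubes.} Let $y\in\n_-$. Left translation of $g$ by $\exp\n_-$ does not change $\phi\,\nu_+$. So by Lemma \ref{coord} the vector $y$ has zero components along all the variables of $\cO^u_N$. Thus $\zeta_y(t)$ restricts to a derivation of $\cO_N^u$ with value zero. A commutator of such derivations again has value zero. By Proposition \ref{assoc}(ii), $y^3$ has zero components along the variables of $\cO_N^u$. Together with Proposition \ref{assoc}(iii), this gives
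\[
y^3\in T_J\qquad\text{for }y\in\n_-.
\]
The same argument with $\xi_y(t)$ and $\cO_N^v$ gives
\[
y^3\in T_I\qquad\text{for }y\in g_0\n_+g_0^{-1}.
\]

The group generated by the operators $\exp\ad w$, with $w\in\s$ nilpotent, acts on $\cB$ by algebra automorphisms. It preserves $\cB\cap T_I$ and $\cB\cap T_J$. Under this group a principal nilpotent element $y\in\s$ is conjugate both into $\n_-$ and into $g_0\n_+g_0^{-1}$. Hence $y^3\in T_I\cap T_J=\g$. This contradicts Lemma \ref{cube}.
\end{proof}

This completes the proof of the Main Theorem.

\smallskip
{\bf Remark.} It is essential that the commutative limit be (1) itself, and not a larger interacting system containing (1). For exceptional $\Sigma$, take matrices of some size $d$ satisfying \eqref{rel}, and apply Theorem \ref{solve} to the chain of period $1$ with blocks $\sum e_i$ and $\sum f_i$. This solves a system for $\phi\in GL_d(A[[u,v]])$ over any $A$. For commutative $A$ it contains (1) as the invariant subsystem $\phi=\exp\rho(x)$, but it has further interacting unknowns. A similar growth occurs for the Lie algebras over noncommutative rings studied in \cite{BR}.

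\end{document}
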